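\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\M{\overline{M}}
\def\cM{\overline{\mathcal M}}
\def\HP{\overline{\mathcal P}}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\PP{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\la{\lambda}

\begin{document}

\title[Log minimal model program in higher genus]
{Log minimal model program for the moduli space of stable curves:
the last step, and plane curves, in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The log minimal model program for $\M_g$ stops at a value governed by
the slope of $\M_g$. We bound this slope in terms of the slope and a log
canonical threshold of any suitable effective divisor in genus $g+1$.
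Applied to Farkas' divisor in genus nineteen, the bound shows that
$\M_{18}$ has slope less than $6.54$, unless a certain curve on the
square of a general curve has a point of multiplicity greater than ten.
This does not decide the Kodaira dimension of $\M_{18}$. We also show
that in every degree $d\ge 6$ the map from Hassett's space of stable log
surfaces to $\M_g$ contracts a curve, although it is an isomorphism for
quartics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

The program of Hassett and Keel approaches the canonical model of $\M_g$
through the spaces
\[
\M_g(\alpha)=\operatorname{Proj}\bigoplus_{m\ge0}
\Gamma\big(\cM_g,\lfloor m(K_{\cM_g}+\alpha\delta)\rfloor\big),
\qquad K_{\cM_g}=13\la-2\delta .
\]
Hyeon and Lee \cite{HL} determined all of these in genus three. There the
first model is Hassett's moduli space of stable log surfaces of degree
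four, and the program stops at $\alpha=5/9$. We study what becomes of
these two features in higher genus.

Let the \emph{slope} $s_g$ be the infimum of $a/b$ over the effective
classes $a\la-b\delta_0-\sum_{i\ge1}b_i\delta_i$ with $b>0$. For
$10\le g\le 23$, the inequalities of \cite{FP} show that the program
stops at $\alpha=2-13/s_g$. It therefore reaches a canonical model
birational to $\M_g$ exactly when $s_g<13/2$. Farkas and Verra \cite{FV}
proved that $\M_{16}$ is uniruled, and Farkas \cite{F} proved that
$\M_{19}$ is of general type. Our aim was to settle genus eighteen.
\emph{We have not achieved this.} We prove a comparison between
consecutive genera which, under a hypothesis that we have not verified,
comes within $0.04$ of the required slope.

Let $E$ be an effective divisor on $\cM_{g+1}$ with no boundary
component, of class $a\la-b\delta_0-b_1\delta_1-\cdots$. Intersecting
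with a pencil of elliptic tails gives $b_1\ge12b-a$. For a general curve
$C$ of genus $g$, gluing two points defines a morphism
$\iota:C\times C\to\cM_{g+1}$. With $\Delta$ the diagonal, we put
\[
E_C:=\iota^*E+(b_1-12b+a)\Delta .
\]
This is an effective divisor on $C\times C$. For $0<s<10$ and
$0<\theta\le1$, set
\[
\begin{array}{ll}
h=2g-2,& p=6h-12e-6e^2-e^3,\\[2pt]
e=\theta(10-s),\qquad & q=3h(2h-4e-e^2),
\end{array}
\]
and
\[
\Phi_g(s,\theta):=\frac{12p+q\theta s}{p-e^3+q\theta}.
\]

\begin{thm}\label{T:slope}
Let $g\ge10$, and let $E$ be as above with $b>0$ and $0<s:=a/b<10$. Let
$\gamma>0$ be a rational number such that $(C\times C,\gamma E_C)$ is log
canonical for general $C$, and put $\theta=\gamma b/(1+\gamma b)$. If
\begin{equation}\label{E:range}
e<\frac{2g-2}{2+\sqrt{3g}},
\end{equation}
then $s_g\le\Phi_g(s,\theta)$.
\end{thm}

For fixed $s$ one has $\Phi_g(s,1)=s+\frac{12-s}{2g-2}+O(g^{-2})$. The
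usual push-pull argument \cite[Lemma~2.7]{BG}, which makes no reference
to singularities, gives $s+\frac{12-s}{g}$. For $g=18$ and $s=845/132$
the two values are $6.523\ldots$ and $6.712\ldots$.

Let $\mathfrak D\subset\cM_{19}$ be the closure of the locus of curves
carrying a semistable rank two bundle with canonical determinant and ten
sections. By \cite[Theorem~2]{F} it is a divisor with $a=845$ and $b=132$.

\begin{coro}\label{C:18}
Let $C$ be a general curve of genus $18$. Either $s_{18}<6.54$, or
$\mathfrak D_C\subset C\times C$ has a point of multiplicity greater than
ten.
\end{coro}

Our second theorem concerns the start of the program. Let $\HP_d$ be the
normalization of the closure of the locus of pairs $(\PP^2,C)$, with $C$
smooth of degree $d$, in the moduli space of stable log surfaces. Recall
that $(S,C)$ is \emph{stable} if it is semi-log canonical and $K_S+C$ is
ample. Forgetting the surface gives a morphism
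\[
F:\HP_d\to\M_g,\qquad g=\tbinom{d-1}{2}.
\]
Hassett \cite{Has1} proved that $F$ is an isomorphism for $d=4$, and the
comparison of moduli spaces in \cite[\S4]{HL} starts from this fact.

\begin{thm}\label{T:plane}
For every $d\ge6$, the morphism $F$ has a fibre of positive dimension. In
particular, it does not identify $\HP_d$ with the normalization of the
closure of the plane curves in $\M_g$.
\end{thm}

The first steps of the program in arbitrary genus are due to Hassett and
Hyeon \cite{HH1,HH2} and to Alper, Fedorchuk, Smyth and van der Wyck
\cite{AFSW}. For recent work see \cite{ADLW,TV}. The idea of obtaining a
pseudoeffective class on $\M_g$ from the top self-intersection of a
relative canonical class is taken from Farkas' treatment of genus twenty
\cite{F}. We apply it to a different family, namely the boundary of
$\M_{g+1}$, regarded as a family of log surfaces over $\M_g$.

\medskip

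The ground field is $\mathbb C$.

\section{The boundary as a family of surfaces}

\subsection{Intersection numbers}
Let $U\subset\M_g$ be the locus of irreducible curves with at most one
node and no nontrivial automorphism. Then $\operatorname{Pic}(U)\otimes\Q$
has basis $\la$ and $\delta=\delta_0$. Let $\cC\to U$ be the universal
curve, $\omega$ its dualizing class, and $\kappa=12\la-\delta$ the direct
image of $\omega^2$.

Let $f:Y\to U$ be the blow-up of $\cC\times_U\cC$ along the diagonal, and
let $\Delta\subset Y$ be the Cartier divisor lying over the diagonal.
Where both points are at the node, $\cC\times_U\cC$ has the equation
\[
(x-x')y+x'(y-y')=0,
\]
and the diagonal is given by $x-x'=y-y'=0$. So $Y$ is a small resolution,
and
\[
K_{Y/U}=\Omega:=\omega_1+\omega_2 ,
\]
where $\omega_i$ is pulled back from the $i$th factor. The same equations
show that $\Delta$ is the blow-up of $\cC$ along the locus $Z$ of nodes.

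\begin{lemma}\label{L:numbers}
For any rational number $e$ we have
\[
3f_*(\Omega-e\Delta)^2=q,\qquad f_*(\Omega-e\Delta)^3=p\kappa+e^3\delta .
\]
\end{lemma}

\begin{proof}
The conormal sheaf of the diagonal is $\Omega^1_{\cC/U}=\omega\otimes I_Z$.
Hence $-\Delta|_\Delta=\omega-R$, where $R$ is the exceptional divisor of
$\Delta\to\cC$. Also $\Omega|_\Delta=2\omega$. The classes $\omega^2$,
$\omega R$ and $R^2$ have direct images $\kappa$, $0$ and $-\delta$.
Therefore
\[
f_*\Omega^2=2h^2,\qquad f_*(\Omega\Delta)=2h,\qquad f_*\Delta^2=-h,
\]
\[
f_*\Omega^3=6h\kappa,\quad f_*(\Omega^2\Delta)=4\kappa,\quad
f_*(\Omega\Delta^2)=-2\kappa,\quad f_*\Delta^3=\kappa-\delta .
\]
Expanding gives both formulas.
\end{proof}

\subsection{Restriction of a divisor}
Let $Y^\circ\subset Y$ be the open set where neither point is a node. Its
complement has codimension two. The gluing map
$\iota:Y^\circ\to\cM_{g+1}$ dominates the divisor of irreducible nodal
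curves. The cotangent classes on $Y^\circ$ are $\psi_i=\omega_i+\Delta$,
so the standard gluing formulas read
\[
\iota^*\la=\la,\quad \iota^*\delta_0=\delta-\Omega-2\Delta,\quad
\iota^*\delta_1=\Delta,\quad \iota^*\delta_i=0\ \ (i\ge2).
\]
Let $D\subset Y$ be the closure of $\iota^*E+(b_1-12b+a)\Delta$. It is an
effective divisor, it restricts to $E_C$ on a general fibre, and
\begin{equation}\label{E:D}
D\sim_\Q b\,\big(\Omega-(10-s)\Delta+f^*(s\la-\delta)\big).
\end{equation}

\subsection{Ampleness in codimension one}
We need ampleness at the general point of every divisor of $U$. The next
lemma is in the spirit of the bounds of Kouvidakis \cite{Kou} and
Bastianelli \cite{Bas} for very general curves. We write $F_1,F_2$ for the
two fibre classes on the square of a curve.

\begin{lemma}\label{L:nef}
Let $C$ be a smooth curve of genus $n\ge2$ and gonality at least
$(n+1)/2$, with $\operatorname{End}(JC)=\Z$. Then
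\[
N:=(1+\sqrt{3n})(F_1+F_2)-\Delta
\]
is nef on $C\times C$.
\end{lemma}

\begin{proof}
The class $N$ is positive on the fibres. Let $\Gamma$ be any other
irreducible curve, and let $d_1,d_2>0$ be its degrees over the two
factors. The N\'eron--Severi group is generated by $F_1,F_2,\Delta$, so
there is an integer $\nu$ with
\[
\Gamma\equiv(d_2+\nu)F_1+(d_1+\nu)F_2-\nu\Delta .
\]
One computes
\[
\Gamma^2=2d_1d_2-2n\nu^2,\qquad N\cdot\Gamma=\sqrt{3n}\,(d_1+d_2)-2n\nu .
\]
We may thus assume $\nu\ge1$.

The line bundle $\cO(\Gamma+\nu\Delta)$ is an exterior product. Hence a
fixed line bundle of degree $d_2+\nu$ on $C$ has, for general $x$, a
section vanishing to order at least $\nu$ at $x$. The vanishing sequence
at a general point is $0,1,2,\dots$, so this bundle has at least $\nu+1$
independent sections. Subtracting $\nu-1$ points leaves a pencil of degree
$d_2+1$. The gonality hypothesis gives $n-1\le2d_2$.

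By adjunction and the Riemann--Hurwitz formula,
\[
\Gamma^2+(2n-2)(d_1+d_2)\ge(2n-2)d_2 .
\]
It follows that
\[
n\nu^2\le d_1d_2+(n-1)d_1\le3d_1d_2\le\tfrac34(d_1+d_2)^2,
\]
which says that $N\cdot\Gamma\ge0$.
\end{proof}

\begin{prop}\label{P:ample}
If $e>0$ is rational and satisfies \eqref{E:range}, then $\Omega-e\Delta$
is $f$-ample outside a closed subset of codimension at least two in $U$.
\end{prop}

\begin{proof}
Ampleness is an open condition, so it is enough to check it at one point
of each prime divisor of $U$.

Consider first a divisor meeting $M_g$. The curves with
$\operatorname{End}(JC)\ne\Z$ form a countable union of subvarieties of
dimension at most $2g-2$ \cite{CGT}. The $k$-gonal locus has dimension at
most $2g+2k-5$, which is less than $3g-4$ if $k<(g+1)/2$. So
Lemma~\ref{L:nef} applies to a very general member $C$ of the divisor. On
$C\times C$,
\[
\Omega-e\Delta\equiv eN+\big(h-e(1+\sqrt{3g})\big)(F_1+F_2)
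\]
is the sum of a nef class and an ample class.

For the boundary, let $C$ be obtained from a very general curve $C'$ of
genus $g-1$ by identifying two points $u$ and $v$. The local equations
above show that the ideal of the diagonal pulls back to the product of the
ideal of the diagonal $\Delta'\subset C'\times C'$ and the maximal ideals
of $(u,v)$ and $(v,u)$. Let $S$ be the blow-up of $C'\times C'$ at these
two points, with exceptional curves $R_1,R_2$. Then $S$ maps finitely onto
the fibre of $Y$, and $\Delta$ pulls back to $\Delta'+R_1+R_2$.

The class $G=F_1+F_2-R_1-R_2$ is represented by the strict transform of
$\{u\}\times C'+C'\times\{u\}$, and also by the same divisor with $v$ in
place of $u$. These have no common component, so $G$ is nef. Let $N$ be
the class of Lemma~\ref{L:nef} for $C'$. Then $\Omega-e\Delta$ pulls back
to
\[
e(N+G)+\big(h-e(2+\sqrt{3g-3})\big)(F_1+F_2),
\]
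and the last coefficient is positive. This class has positive square, has
degree $e$ on each $R_i$, and is positive on every other curve. It is
ample by Nakai's criterion.
\end{proof}

\section{The last step of the program}

\subsection{Comparison of consecutive genera}
We use the logarithmic form of Viehweg's weak positivity theorem.

\begin{thma}[\cite{Cam}, \cite{Fuj}]
Let $(X,B)$ be a projective log canonical pair, and let $\varphi:X\to V$
be a surjective morphism to a smooth projective variety. If $m>0$ and
$m(K_X+B)$ is Cartier, then $\varphi_*\cO_X(m(K_{X/V}+B))$ is weakly
positive. In particular its determinant is pseudoeffective.
\end{thma}

\begin{proof}[Proof of Theorem~\ref{T:slope}]
Define a linear form $\ell$ on $\operatorname{Pic}(U)\otimes\Q$ by
$\ell(\la)=1$ and $\ell(\delta)=s_g$. The $\la$-coefficient of an
effective class is nonnegative. So by the definition of $s_g$, the form
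$\ell$ is nonnegative on effective classes. Fix a smooth projective
compactification $V$ of $U$. A pseudoeffective class on $V$ becomes
$\Q$-effective after adding an arbitrarily small ample class, so $\ell$ is
also nonnegative on its restriction to $U$.

Put $A=K_{Y/U}+\gamma D$. By \eqref{E:D},
\begin{equation}\label{E:A}
A\sim_\Q(1+\gamma b)\big(\Omega-e\Delta+\theta f^*(s\la-\delta)\big).
\end{equation}
Choose a smooth projective variety $X$ with a morphism $\varphi:X\to V$
which over $U$ is a log resolution $\mu$ of $(Y,D)$. From the divisor
$\mu^*(K_Y+\gamma D)-K_X$ keep only the components that dominate $U$ and
have positive coefficient, and let $B$ be the closure of their sum, with
these coefficients. We may assume that $B$ has simple normal crossing
support. Its coefficients are at most one, because $(Y,\gamma D)$ is log
canonical over the generic point of $U$. So $(X,B)$ is log canonical.

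Over $U$ we have $\mu_*B\le\gamma D$. Over the generic point,
$K_X+B-\mu^*(K_Y+\gamma D)$ is effective and exceptional. For divisible
$m$ this gives an inclusion
\[
\varphi_*\cO_X\big(m(K_{X/V}+B)\big)\big|_U\ \subset\ f_*\cO_Y(mA)
\]
which is generically an equality. By weak positivity,
\[
\ell\big(c_1(f_*\cO_Y(mA))\big)\ge0 .
\]

By Proposition~\ref{P:ample}, $A$ is $f$-ample after removing a subset of
codimension two from $U$, and this does not change the Picard group. The
higher direct images then vanish for large divisible $m$, and the
Grothendieck--Riemann--Roch theorem gives
\[
c_1(f_*\cO_Y(mA))=\frac{m^3}{6}f_*A^3+O(m^2).
\]
Hence $\ell(f_*A^3)\ge0$. By \eqref{E:A} and Lemma~\ref{L:numbers},
$f_*A^3$ is a positive multiple of
\[
p\kappa+e^3\delta+q\theta(s\la-\delta)
=(12p+q\theta s)\la-(p-e^3+q\theta)\delta .
\]

It remains to see that $p-e^3+q\theta>0$. Since $g\ge10$, condition
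\eqref{E:range} gives $e<h/7$ and $e^2<2h/3$. So $6h-12e-6e^2>0$ and
$q>2h^2$. Using $\theta>e/10$ and $h\ge18$, we get
\[
p-e^3+q\theta>-2e^3+\frac{h^2e}{5}>he\Big(\frac h5-\frac43\Big)>0 .
\]
The inequality $\ell(f_*A^3)\ge0$ now reads $s_g\le\Phi_g(s,\theta)$.
\end{proof}

\subsection{Genus eighteen}

\begin{proof}[Proof of Corollary~\ref{C:18}]
Suppose that $\mathfrak D_C$ has multiplicity at most ten everywhere. Then
$(C\times C,\frac1{10}\mathfrak D_C)$ is log canonical. With
$\gamma=1/10$ we have
\[
s=\frac{845}{132},\qquad \theta=\frac{66}{71},\qquad
e=\frac{475}{142}<\frac{34}{2+\sqrt{54}} .
\]
Here $e^3=37.429\ldots$, $p=59.292\ldots$ and $q\theta=4117.91\ldots$.
Theorem~\ref{T:slope} gives $s_{18}\le6.539\ldots$.
\end{proof}

\begin{remark}
As $\gamma b$ grows, the bound tends to $\Phi_{18}(s,1)$. Since
$\Phi_{18}(845/132,1)>13/2$, milder singularities of $\mathfrak D_C$ would
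not be enough to prove that $\M_{18}$ is of general type in this way. On
the other hand $\Phi_{18}(6.37,1)=6.490\ldots$, and \eqref{E:range} holds
for $e=3.63$. So a divisor of slope $6.37$ in genus nineteen with
$\gamma b$ sufficiently large would suffice. We do not know whether one
exists.
\end{remark}

\section{Relation to other moduli spaces: Hassett's space of pairs}

\subsection{Cat-eyes of higher degree}
The cat-eyes of \cite{HL} are pairs of bitangent conics. They have one
modulus, which is not seen by the pointed normalization. We use the
analogous curves of higher degree.

Write $d=2j+\epsilon$ with $j\ge3$ and $\epsilon\in\{0,1\}$. Fix a
squarefree binary form $H(x,y)$ of degree $j$. For $c\ne0,1$, let
$C_c\subset\PP^2$ be the curve defined by
\[
Q_c:=w^\epsilon(w^j-H)(w^j-cH).
\]
Its components are smooth and meet only at the points $p_1,\dots,p_j$
given by $w=H=0$. At $p_i$, after dehomogenizing, $w$ and $z=H$ are local
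coordinates. In them $Q_c$ is homogeneous of degree $d$ for the weights
$(1,j)$.

\subsection{The stable limits}
We compute the limit of a smoothing by weighted blow-ups, following the
method of \cite{Has2}. Choose a general form $G$ of degree $d$, and
consider
\[
\{Q_c+t^dG=0\}\subset\PP^2\times\mathbb A^1 .
\]
Blow up each point $(p_i,0)$ with weights $(1,j,1)$ for $(w,z,t)$. The
central fibre becomes the reduced surface
\[
X_c=S\cup P_1\cup\dots\cup P_j,\qquad P_i\simeq\PP(1,j,1).
\]
Here $S$ is the weighted blow-up of $\PP^2$ at the $p_i$. Its exceptional
curve $R_i$ is glued to $\{t=0\}\subset P_i$. The strict transform of the
family of curves meets $X_c$ in $B_c=\widetilde C_c\cup T_1\cup\dots\cup T_j$,
where $\widetilde C_c\subset S$ is the normalization of $C_c$ and
\[
T_i=\{w^\epsilon(w^j-z)(w^j-cz)+G(p_i)t^d=0\}\subset P_i .
\]

\begin{prop}\label{P:stable}
The pair $(X_c,B_c)$ is the stable limit of this family. In particular it
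is a point of $\HP_d$.
\end{prop}

\begin{proof}
The equation of $T_i$ and its restriction to $t=0$ both have an isolated
singularity at the origin. So in the orbifold charts of the blow-up, the
central fibre together with the family of curves is a normal crossing
divisor. The chart groups act freely in codimension one. Hence the total
pair is log canonical near $t=0$, and $(X_c,B_c)$ is semi-log canonical.

We check ampleness on each component. On $P_i$, the divisor
$K_{P_i}+T_i+R_i$ has degree $d-j-1>0$. On $S$, let $L$ be the pullback of
a line and put $R=\sum R_i$. Then $R_i^2=-1/j$, and
\[
K_S+R=-3L+(j+1)R,\qquad \widetilde C_c=d(L-R).
\]
Therefore
\[
K_S+R+\widetilde C_c=(d-j-1)(L-R)+(j-2)L .
\]
The class $L-R$ is the strict transform of the line $w=0$. It is
irreducible with square zero, hence nef, and it is positive on each $R_i$.
The class $L$ is nef and big, and positive on every other curve. Since
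$j\ge3$, the sum is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
We first show that the stable curve $B_c$ does not depend on $c$.
Rescaling $w$ identifies each degree $j$ component of $\widetilde C_c$
with $\{w^j=H\}$ and fixes every $p_i$. The pointed line, present when
$\epsilon=1$, is constant. For the tails, complete the square:
\[
(w^j-z)(w^j-cz)=c\Big(z-\frac{c+1}{2c}w^j\Big)^2-\frac{(c-1)^2}{4c}w^{2j}.
\]
After this change of $z$ and a rescaling of the variables, $T_i$ becomes
\[
w^\epsilon(z^2-w^{2j})+t^d=0 .
\]
The points of attachment are those with $t=0$. The two that lie on the
degree $j$ components are exchanged by $z\mapsto-z$. So the tails and the
way they are attached are also independent of $c$.

Now suppose that $(X_c,B_c)\simeq(X_{c'},B_{c'})$. The component $S$ is the
only one with Picard number greater than one, and the $R_i$ are its double
curves. So the isomorphism descends to a projective equivalence between
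$C_c$ and $C_{c'}$. This preserves the pencil $\langle w^j,H\rangle$
spanned by the components of degree $j$. It also preserves the unique
nonreduced member $w^j$ and the only other singular member $H$. Hence
$c'=c$ or $c'=1/c$.

The pairs $(X_c,B_c)$ therefore sweep out a curve in $\HP_d$, and $F$ maps
this curve to a point.
\end{proof}

\begin{remark}
For $j=2$ the coefficient of $L$ in the proof of
Proposition~\ref{P:stable} is zero, so the component $S$ that records $c$
is contracted. This is why the cat-eyes do not contradict Hassett's
theorem for quartics. We do not know whether $F$ is finite for $d=5$.
\end{remark}

\end{document}
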